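# Generalized Data Automata and Fixpoint Alternation on Infinite Data Words

Claude

*Autonomous unpublished manuscript*

**Abstract**

A generalized data automaton accepts an infinite data word if it has a run in which every path along "next position" and "next position with the same value" edges satisfies a given $\omega$-regular condition. Colcombet and Manuel introduced the model in 2014, proved non-emptiness decidable for Büchi conditions and left the general case open. This paper shows that the general problem is decidable and Ackermann-complete. It follows that the $\mu$-calculus on infinite data words is decidable, with arbitrary fixpoint alternation, as long as no least fixpoint recurses through both future and past modalities. This covers the whole bounded-reversal fragment and extends to words with several data values per position. It is also shown that the results cannot be obtained by translating into equivalent automata with Büchi conditions.

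## 1 Introduction

The executions of a system with an unbounded number of clients or processes are naturally modelled by *data words*. Each position of such a word carries a letter from a finite alphabet and a value from an infinite domain. If the system is not meant to terminate, the words are infinite, and specification languages need to express liveness properties.

Many automata and logics for data words have been proposed, beginning with the register automata of Kaminski and Francez [14]. Decidability on finite words does not always survive the passage to infinite words. For instance, future LTL with one freeze register is decidable in the finite case and undecidable in the infinite case [7]. The *data automata* of [2] are more robust. In both cases their non-emptiness problem is equivalent to reachability in vector addition systems with states (VASS). They have been used to decide two-variable logic [2] and a temporal logic that navigates along the word and along the occurrences of a value [15].

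Closest to this paper is the work of Colcombet and Manuel [3, 4, 5], who studied the $\mu$-calculus with these two kinds of navigation. The full logic is undecidable, even with least fixpoints only. The fragment with greatest fixpoints only is decidable. On finite words, so is the *bounded-reversal fragment*, in which recursion switches only boundedly often between future and past.

On infinite words, a recursion may switch between the word and its classes infinitely often, whereas the acceptance conditions of a data automaton look at each of them separately. For this reason *generalized data automata* (GDAs) were introduced in [4]. They impose an $\omega$-regular condition on all forward paths. Non-emptiness was shown to be decidable for the subclass of Büchi GDAs, which suffices for alternation-free bounded-reversal formulas. Whether it is decidable for all GDAs was left open. The aim of this paper is to answer that question.

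**Contribution**

We show that non-emptiness of GDAs is decidable and Ackermann-complete (Theorem 1). As a consequence, satisfiability on infinite data words is Ackermann-complete for a fragment of the $\mu$-calculus that we call *directed* (Theorem 2). It contains the greatest-fixpoint fragment and all bounded-reversal sentences, with no restriction on alternation. The result extends to several data values per position (Theorem 3). Already a simple future sentence with fixpoint alternation defines a language that no Büchi GDA recognizes (Proposition 2).

The proof of Theorem 1 first replaces the path condition by ordinal ranks. This turns a GDA into a Petri net whose tokens carry tuples of ordinals. A well-quasi-order argument shows that one repeatable segment with finitely many ranks witnesses non-emptiness, but it gives no bound on their number. We then separate the question whether such a segment can be reached, in which ranks play no role, from the question whether it exists. The latter is a problem about closed walks in an infinite graph defined over $(\mathbb Q,<)$. It is decidable because the absence of a suitable walk always has a certificate that is invariant under order automorphisms.

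Section 2 defines the automata and the logic and gives an example. Section 3 compares their expressive power. Section 4 proves the main theorem, and Section 5 derives the results on satisfiability. Section 6 lists some open questions.

**Related work**

Several ingredients of the proof have precedents. Ranks for conditions on all paths are known from progress measures [17] and size-change termination [20]. Witnesses that consist of a prefix and a repeatable segment are used for data automata in [2]. The removal of edges that cannot lie on a suitable cycle goes back to Kosaraju and Sullivan [19]. Pestov's theorem [23] was used in [18] to obtain algorithms for definable structures. Linear constraints over data have been studied for tuples with equality [9] and for single ordered values [12]. In the logical part we use two techniques from Kara, Schwentick and Zeume [15]: checking an annotation by subformulas with a data automaton, and encoding several values by a block of positions. A different extension of data automata, aimed at two-variable logic with regular predicates, appears in [10].

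## 2 Definitions

We introduce the words, the automata and the logic in turn. The notation for the automata is our own. The class ACKERMANN is that of [24]. It is closed under composition with elementary functions.

### 2.1 Data $\omega$-words

Let $\Sigma$ be a finite alphabet and $\mathcal D=\mathbb N$ the set of data values. A *data $\omega$-word* is a sequence $w=(a_1,d_1)(a_2,d_2)\ldots$ over $\Sigma\times\mathcal D$. A *class* is a maximal set of positions with the same value. The *$g$-successor* of a position $i$ is $i+1$. Its *$c$-successor* is the next position in its class, if there is one. We speak of $g$-edges and $c$-edges, and of predecessors, accordingly.

A *path* is an infinite sequence $i_0\delta_0i_1\delta_1\ldots$ where $i_0=1$, $\delta_n\in\{g,c\}$, and $i_{n+1}$ is the $\delta_n$-successor of $i_n$.

### 2.2 Generalized data automata

A *generalized data automaton* $\mathcal A=(Q,q_0,\Delta,L)$ consists of

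- a finite set $Q$ of states with an initial state $q_0$,
- a set $\Delta\subseteq Q\times Q_\bot\times\Sigma\times Q\times Q_\bot$ of transitions, where $Q_\bot=Q\cup\{\bot\}$, and
- an $\omega$-regular language $L$ over $\Delta\times\{g,c\}$, given by a nondeterministic Büchi automaton.

A transition $(q_g,q_c,a,q'_g,q'_c)$ reads $a$, *receives* $q_\delta$ from the $\delta$-predecessor and *sends* $q'_\delta$ to the $\delta$-successor. A *run* on $w$ is a sequence $t_1t_2\ldots$ of transitions such that

- $t_i$ reads $a_i$, and the first component of $t_1$ is $q_0$,
- along every edge, the state sent equals the state received, and
- $\bot$ is received (sent) exactly at the positions without a $c$-predecessor ($c$-successor).

The *trace* of a path $i_0\delta_0i_1\delta_1\ldots$ is $(t_{i_0},\delta_0)(t_{i_1},\delta_1)\ldots$. The automaton accepts $w$ if it has a run in which all traces belong to $L$. GDAs are closed under intersection by a product construction.

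We call $\mathcal A$ a *Büchi GDA* if $L$ is recognized by a deterministic Büchi automaton. The data $\omega$-automata of [2] are a special case. They put Büchi conditions on the paths that eventually use only $g$-edges or only $c$-edges, and accept all other paths.

Two variations do not change the model. First, one may let paths start anywhere. This amounts to requiring that all suffixes of all traces are in $L$, which is again an $\omega$-regular condition.

Second, one may let the transition at $i$ depend on whether $d_i=d_{i+1}$, since a GDA can compute this by a coloring argument (cf. [1, 15]). Each position $i$ guesses the answer and one of two colors, and sends both along its outgoing edges.

- If $i$ guesses "equal", then $i+1$ checks that it has a $c$-predecessor $j$ that guessed "equal". By induction $j<i$ is impossible, so $j=i$.
- If $i$ guesses "different", then $i+1$ checks that its $c$-predecessor, if any, differs from $i$ in color.

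Thus only correct guesses pass. For correct guesses the colors can be chosen from left to right, because each position has to differ from at most one earlier position.

### 2.3 The directed $\mu$-calculus

Following [3], formulas are given by

$$\varphi ::= \alpha\mid\neg\alpha\mid x\mid\varphi\vee\varphi\mid\varphi\wedge\varphi\mid \mathrm X^\delta\varphi\mid\mathrm Y^\delta\varphi\mid\mu x.\varphi\mid\nu x.\varphi ,$$

where $\delta\in\{g,c\}$. An atom $\alpha$ is a letter, the test $d_i=d_{i+1}$, or one of the tests $\mathrm{first}^g,\mathrm{first}^c,\mathrm{last}^c$ for a missing predecessor or successor. The formula $\mathrm X^\delta\varphi$ holds if the $\delta$-successor exists and satisfies $\varphi$, and $\mathrm Y^\delta\varphi$ is its counterpart for predecessors. Fixpoints have the usual semantics. A word satisfies a sentence if position 1 does. Sentences can be negated by dualization, using equivalences such as $\neg\mathrm X^c\varphi\equiv\mathrm{last}^c\vee\mathrm X^c\neg\varphi$.

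The *syntax graph* of a sentence is its syntax tree with an additional edge from every occurrence of a variable to its binder. Every closed walk in this graph has an outermost node, which is a binder. A closed walk is *mixed* if it visits both an $\mathrm X$-node and a $\mathrm Y$-node.

- A sentence is *bounded-reversal* if it has no mixed closed walk.
- A sentence is *directed* if the outermost node of every mixed closed walk is a $\nu$-binder.

The first class contains all sentences obtained by substituting pure future and pure past formulas into each other without capturing variables, and it is closed under negation. The second class contains the first, as well as all sentences without $\mu$.

### 2.4 Example: a polling server

A server polls a finite set of clients in rounds, each client once per round. A poll is a position with letter $a$ whose value is the client. Rounds end with the letter $\#$ and the reserved value 0.

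| Pos | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 | … |
|---|---|---|---|---|---|---|---|---|---|
| Letter | $a$ | $a$ | $a$ | $\#$ | $a$ | $a$ | $a$ | $\#$ | … |
| Value | 1 | 2 | 3 | 0 | 1 | 3 | 2 | 0 | … |

Consider the sentence

$$\varphi_{\mathrm{poll}}=\nu z.\Big(\mathrm X^g z\wedge\mu x.\nu y.\big(\#\vee(\mathrm X^g x\wedge(\mathrm{last}^c\vee\mathrm X^c y))\big)\Big).$$

It states that every path that eventually avoids $\#$ takes only finitely many $g$-edges. On executions of the server, this means that *the polling order eventually stabilizes*. Indeed, once the order is stable, $c$-edges keep the client and every $g$-edge inside a round leads to a later client. If the order never stabilizes, then two clients occur in both orders infinitely often, and a path can move back and forth between them forever.

## 3 Expressiveness

In this section we show that GDAs capture the directed $\mu$-calculus and that Büchi GDAs do not.

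### 3.1 The directed $\mu$-calculus versus GDAs

**Proposition 1** *Every directed sentence can be translated into an equivalent GDA in elementary time.*

**Proof.** We use the evaluation game for a sentence $\varphi$ on $w$. Its vertices are pairs of a position and a node of the syntax graph. The verifier chooses at disjunctions and the falsifier at conjunctions. The verifier loses at a false literal and at a modality without a target. She loses an infinite play if the outermost node visited infinitely often is a $\mu$-binder. The word satisfies $\varphi$ if and only if she has a positional winning strategy from $(1,\varphi)$ [8].

Consider an infinite play that she loses. The nodes visited infinitely often lie on a closed walk whose outermost node is a $\mu$-binder. This walk is not mixed, so the play eventually makes no $\mathrm Y$-moves or no $\mathrm X$-moves. In the second case the position can decrease only finitely often. Hence in both cases the play has a suffix without $\mathrm Y$-moves.

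The GDA guesses at each position $i$ a set $\Gamma_i$ of nodes and a choice at every disjunction, and records them in the states that it sends. We call a move *allowed* if it respects these choices. The transitions check the following.

1. $\varphi\in\Gamma_1$, all literals in $\Gamma_i$ hold at $i$, and all modalities in $\Gamma_i$ have a target.
2. The set $\{(i,\psi)\mid\psi\in\Gamma_i\}$ is closed under allowed moves.
3. No closed walk of allowed moves within $\{i\}\times\Gamma_i$ has a $\mu$-binder as its outermost node.

Call a trace *bad* if one of its suffixes carries a lost play that starts in the guessed set, uses allowed moves and no $\mathrm Y$-moves, and whose $\mathrm X$-moves are exactly the edges of that suffix. A Büchi automaton can guess such a play together with the relevant $\mu$-binder. We let $L$ be the complement of the set of bad traces.

A positional winning strategy gives an accepting run if the sets $\Gamma_i$ record the vertices reachable under it. Conversely, the choices of an accepting run form a strategy that loses no finite play, by (1) and (2). A lost infinite play would have a suffix without $\mathrm Y$-moves. This suffix would eventually stay at one position, contradicting (3), or yield a bad trace. □

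### 3.2 GDAs versus Büchi GDAs

**Proposition 2** *No Büchi GDA, and hence no data $\omega$-automaton, is equivalent to $\varphi_{\mathrm{poll}}$.*

**Proof.** By König's lemma, a run of a Büchi GDA is accepting if and only if for every $n$ there is an $m$ such that, on every trace, the deterministic automaton visits accepting states at least $n$ times in the first $m$ steps. This is a Borel condition on the pair of word and run. The language of a Büchi GDA is therefore analytic.

Fix a sequence $(u_n,v_n)_{n\geq1}$ that lists every pair of positive integers infinitely often. For a binary relation $E$ on the positive integers, let $w_E$ be the word whose $n$-th block is $(a,u_n)(a,v_n)(\#,0)$ if $(u_n,v_n)\in E$, and $(\#,0)^3$ otherwise. Between $a$-positions, a $c$-edge keeps the value and a $g$-edge follows an edge of $E$. Every edge of $E$ is available infinitely often. Thus $w_E$ satisfies $\varphi_{\mathrm{poll}}$ if and only if $E$ has no infinite walk.

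The map $E\mapsto w_E$ is continuous, and the set of relations without an infinite walk is not analytic [16, Section 27.A]. So the language of $\varphi_{\mathrm{poll}}$ is not analytic. □

## 4 Decidability of Generalized Data Automata

We first solve two auxiliary problems over the rational order, one about linear equations (Subsection 4.1) and one about closed walks (Subsection 4.2). In Subsection 4.3 we reduce non-emptiness of GDAs to the second one.

### 4.1 Cancellation over the rational order is decidable

**Definable sets**

A *definable set* is a finite disjoint union of subsets of powers of $\mathbb Q$, each given by a first-order formula over $(\mathbb Q,<)$ with rational constants. Relations and functions are definable if their graphs are. We say *$A$-definable* if all constants are from the finite set $A$. By $G_A$ we denote the group of order automorphisms of $\mathbb Q$ that fix $A$ pointwise, and by $G_{A,t}$ the subgroup that also fixes the tuple $t$.

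The following are standard consequences of quantifier elimination. An $A$-definable set has finitely many $G_A$-orbits, which are described by order types over $A$. Its $A$-definable subsets are exactly its $G_A$-invariant subsets. In elementary time one can list these subsets, choose orbit representatives and evaluate first-order statements about definable sets.

Pestov [23] proved that every continuous action of $G_\emptyset$, with the topology of pointwise convergence, on a non-empty compact Hausdorff space has a fixed point. The group $G_A$ is a finite power of $G_\emptyset$. It has the same property, as one sees by taking fixed points of one factor at a time. We use this in the following form.

**Fact 1** *Let $G_A$ act on a set $I$ such that each element of $I$ is fixed by $G_{A'}$ for some finite $A'\supseteq A$. Let $K$ be a compact Hausdorff space. Then every non-empty, closed, $G_A$-invariant subset of $K^I$ contains a $G_A$-invariant function.*

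The assumption on $I$ makes the action on $K^I$ continuous.

**Vectors**

For a definable set $X$, let $\mathbb Q^{(X)}$ be the space of finite formal linear combinations of elements of $X$. A family $(v_t)_{t\in T}$ of such vectors is *definable* if $T$ is definable, all coefficients come from a finite set of integers, and for each such integer $n$ the relation "$x$ has coefficient $n$ in $v_t$" is definable. An index $t_0$ is *cancellable* if there is a map $m:T\to\mathbb N$ with finitely many non-zero values such that $m(t_0)>0$ and $\sum_t m(t)v_t=0$.

**Proposition 3** *Given a definable family and an index $t_0$, it is decidable in elementary time whether $t_0$ is cancellable.*

**Proof.** Let $V=\mathbb Q^{(X)}$, and let $A$ contain all constants of the input and the entries of $t_0$. A *certificate* is an $A$-definable total preorder $\preceq$ on $T$ such that, for every $t\succeq t_0$, there is a $G_{A,t}$-invariant $\mathbb Q$-linear map $\lambda:V\to\mathbb R$ with

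$$\lambda(v_t)>0\qquad\text{and}\qquad\lambda(v_s)\geq0\ \text{ for all } s\preceq t. \tag{$*$}$$

The existence of a certificate can be tested in elementary time. We try all $A$-definable total preorders and one $t\succeq t_0$ from each $G_A$-orbit. An invariant $\lambda$ is given by one real number for each $G_{A,t}$-orbit of $X$. Condition $(*)$ only has to be checked for one $s$ from each $G_{A,t}$-orbit. It is thus a finite system of linear inequalities.

If there is a certificate, then $t_0$ is not cancellable. Otherwise, take a witness $m$ and a $\preceq$-maximal $t$ with $m(t)>0$. Then $t\succeq t_0$, and the corresponding $\lambda$ is positive on $\sum_s m(s)v_s=0$, a contradiction.

Assume now that $t_0$ is not cancellable. We construct a certificate in three steps.

*Step 1: an invariant preorder on $V$.* Consider the functions $\sigma:V\to\{-1,0,1\}$ such that

- on each finite subset of $V$, $\sigma$ agrees with the sign of some linear map $V\to\mathbb Q$,
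- $\sigma(v_s)\geq0$ for each $s\in T$, and
- $\sigma(v_{t_0})=1$.

Each individual condition concerns finitely many arguments, so these functions form a closed set. The set is clearly $G_A$-invariant. The vector $-v_{t_0}$ is not a non-negative rational combination of vectors $v_s$, since clearing denominators would make $t_0$ cancellable. By Farkas' lemma, any finitely many of the conditions are therefore satisfied by the sign of a linear map. By compactness the set is non-empty, and by Fact 1 it contains an invariant $\sigma$.

Write $v\leq v'$ if $\sigma(v'-v)\geq0$. By the first condition, this is a total preorder that is compatible with addition and with multiplication by non-negative rationals. Let $s\preceq t$ if $v_s\leq v_t$. This relation is $G_A$-invariant and hence $A$-definable.

*Step 2: the map $\lambda$ on a subspace.* Fix $t\succeq t_0$ and let $G=G_{A,t}$. Then $v_t>0$, and $G$ fixes $v_t$. Consider the $G$-invariant subspace

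$$V_t=\{v\mid -nv_t\leq v\leq nv_t\text{ for some }n\in\mathbb N\}.$$

For $v\in V_t$ let $\lambda(v)=\sup\{r\in\mathbb Q\mid rv_t\leq v\}$. This is the unique real number such that $rv_t\leq v\leq r'v_t$ for all rationals $r<\lambda(v)<r'$. It follows that $\lambda$ is $\mathbb Q$-linear and $G$-invariant, and that $\lambda(v_t)=1$. If $s\preceq t$, then $0\leq v_s\leq v_t$, so $v_s\in V_t$ and $\lambda(v_s)\geq0$. Thus $(*)$ holds.

*Step 3: an invariant extension.* Let $V_0$ be the subspace of all finite sums of vectors $\gamma v-v$ with $\gamma\in G$ and $v\in V$. We show that $\lambda$ vanishes on $V_t\cap V_0$. Otherwise, choose $z\in V_t\cap V_0$ and $\theta\in\mathbb R$ with $\theta\lambda(z)=1/2$. The map $v\mapsto\theta\lambda(v)\bmod 1$ is a $G$-invariant group homomorphism $V_t\to\mathbb R/\mathbb Z$. Since $\mathbb R/\mathbb Z$ is divisible, it extends to a group homomorphism on $V$. These extensions form a closed $G$-invariant subset of $(\mathbb R/\mathbb Z)^V$. By Fact 1, one of them is invariant. That extension vanishes on $V_0$ but has value $1/2$ at $z$, a contradiction.

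We can therefore extend $\lambda$ to $V_t+V_0$ by making it zero on $V_0$, and then linearly to $V$. The result vanishes on $V_0$, so it is $G$-invariant. □

### 4.2 The existence of good walks is decidable

A *request graph* consists of

- a definable directed multigraph with vertex set $U$ and edge set $E$,
- a definable family of *effects* $\mathrm{eff}(e)\in\mathbb Q^{(X)}$, for $e\in E$, and
- definable relations "$e$ *requests* $y$" and "$e$ *grants* $y$" between $E$ and a definable set, such that each edge has finitely many requests.

A *good walk* is a non-empty finite closed walk such that the sum of its effects has no negative coefficient, and everything requested by one of its edges is granted by one of its edges.

The difficulty lies in the finiteness of the walk. An edge may need further edges to balance its effect or to grant its requests. These need further edges in turn, and the process may never close up.

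**Proposition 4** *Given a request graph and a vertex $r$, it is decidable in elementary time whether there is a good walk through $r$.*

**Proof.** Let $A$ contain all constants of the input and the entries of $r$. A set $F\subseteq E$ *supports* an edge $e\in F$ if the following conditions hold.

(a) The source of $e$ is reachable from $r$ by a possibly empty walk in $F$.

(b) Every request of $e$ is granted by an edge in $F$.

(c) There is a map $m:F\to\mathbb N$ with finitely many non-zero values such that $m(e)>0$, the incoming and outgoing multiplicities agree at every vertex, and $\sum_f m(f)\,\mathrm{eff}(f)\geq0$.

If $F$ supports $e$, then so does every superset of $F$ and some finite subset of $F$.

A good walk through $r$ exists if and only if some finite non-empty set $F$ supports all its elements. Indeed, the edges of a good walk form such a set. Conversely, given $F$, let $m$ be the sum of the maps from (c) over all $e\in F$. It is positive exactly on $F$. By (a), $F$ is connected and touches $r$. By Euler's theorem there is a closed walk through $r$ that uses each edge $f$ exactly $m(f)$ times. This walk is good by (b) and (c).

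An *elimination order* is a linear order $\sqsubseteq$ on $E$ such that no edge $e$ is supported by $E_e=\{f\mid f\sqsubseteq e\}$. Equivalently, no finite non-empty set supports its maximum. If there is an elimination order, then there is no good walk through $r$.

Conversely, assume that there is no such walk. We show that there is an $A$-definable elimination order. Every finite non-empty $F_0\subseteq E$ has an element that it does not support. We make this element the largest, remove it and continue with the rest. In the resulting order on $F_0$, no non-empty subset supports its maximum, because support is monotone. By compactness, the elimination orders form a non-empty closed subset of $\{0,1\}^{E\times E}$. This set is $G_A$-invariant. By Fact 1 it contains an invariant, and thus $A$-definable, order.

The algorithm tries all $A$-definable linear orders on $E$. For one edge $e$ from each $G_A$-orbit, it tests whether the definable set $E_e$ supports $e$.

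- For (a), it computes the sets of vertices reachable from $r$ in at most $0,1,2,\ldots$ steps. They are unions of $G_{A,e}$-orbits, so the number of these orbits bounds the number of rounds.
- Condition (b) is a first-order statement.
- Condition (c) says that $e$ is cancellable in the family over $X\uplus U$ that consists of the vectors $\mathrm{eff}(f)+\mathrm{target}(f)-\mathrm{source}(f)$, for $f\in E_e$, and the vectors $-x$, for $x\in X$. This is decided by Proposition 3.

All steps take elementary time. □

### 4.3 Non-emptiness of GDAs is decidable

We need one result on VASS. The language of a labelled VASS consists of the labels of its runs from a given initial configuration to a given final configuration. Computability in the following statement is due to Habermehl, Meyer and Wimmel [11], and the time bound to Leroux and Schmitz [22].

**Fact 2** *Given a labelled VASS, one can compute in Ackermannian time a finite automaton for the set of all scattered subwords of words in its language.*

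**Theorem 1** *Non-emptiness of GDAs is decidable and ACKERMANN-complete.*

**Proof.** The lower bound already holds for data $\omega$-automata, since VASS reachability reduces to their non-emptiness [2] and is ACKERMANN-hard [6, 21].

For the upper bound, let $\mathcal A=(Q,q_0,\Delta,L)$. Let $\mathcal B$ be a nondeterministic Büchi automaton for the *complement* of $L$, with state set $W$ and set $W_0$ of initial states.

**Tokens with ranks.** A *place* is an element of $P=Q\times2^W$. A *token* $(q,Z,x)$ consists of a place $(q,Z)$ and a map $x$ from $W$ to some linear order. The values of $x$ are called *ranks*. A *configuration* $(h,M)$ consists of a token $h$, the *head*, and a finite multiset $M$ of tokens. It is *initial* if $h$ has place $(q_0,W_0)$ and $M$ is empty. Intuitively, the head represents the current $g$-edge and $M$ represents the pending $c$-edges.

A *move* consists of a transition $t=(q_g,q_c,a,q'_g,q'_c)$, input tokens $\tau_\delta=(q_\delta,Z_\delta,x_\delta)$ and output tokens $\tau'_\delta=(q'_\delta,Z'_\delta,x'_\delta)$, for $\delta\in\{g,c\}$. The token $\tau_c$ or $\tau'_c$ is absent if the corresponding state is $\bot$. For the tokens that are present we require the following.

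(M1) $Z'_{\delta'}$ is the set of states that $\mathcal B$ can reach from $\bigcup_\delta Z_\delta$ by reading the letter $(t,\delta')$.

(M2) If $s\in Z_\delta$ and $\mathcal B$ can go from $s$ to $s'$ on $(t,\delta')$, then $x_\delta(s)\geq x'_{\delta'}(s')$. The inequality is strict if $s$ is accepting.

For every $M$, the move leads from $(\tau_g,M+\tau_c)$ to $(\tau'_g,M+\tau'_c)$. We say that it *consumes* $\tau_c$ and *produces* $\tau'_c$. Lowering output ranks of a move yields a move again. A *computation* is a sequence of configurations connected by moves. An infinite computation is *fair* if every token in the multiset of any configuration is consumed by a later move.

In a fair computation from an initial configuration, we match the $n$-th production of each token with its $n$-th consumption, which comes later. By fairness every production is matched. This lets us speak of individual *copies* of tokens.

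**Claim 1** *$\mathcal A$ accepts some word if and only if there is a fair computation with ordinal ranks from an initial configuration.*

Take an accepting run $t_1t_2\ldots$ on a word, and add a virtual $g$-edge that enters position 1 and carries $q_0$. For each edge $e$, let $Z_e$ be the set of states that $\mathcal B$ can reach on the trace of a finite path prefix ending with $e$. For the virtual edge this is $W_0$.

We form a graph on the pairs $(e,s)$ with $s\in Z_e$. It has an arc from $(e,s)$ to $(e',s')$ if $e$ enters a position $i$, $e'$ is a $\delta'$-edge leaving $i$, and $\mathcal B$ can go from $s$ to $s'$ on $(t_i,\delta')$. The arc is *strict* if $s$ is accepting. A walk with infinitely many strict arcs would yield an accepting run of $\mathcal B$ on a trace, so there is none. We can thus define ordinals by well-founded recursion:

$$x_e(s)=\sup\{x_{e'}(s')+1\mid\text{some walk from }(e,s)\text{ to }(e',s')\text{ contains a strict arc}\}.$$

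These ordinals do not increase along arcs, and they decrease along strict arcs. Put $x_e(s)=0$ for $s\notin Z_e$. We give each edge $e$ the token that consists of the state sent along $e$, the set $Z_e$ and the map $x_e$. Then each position defines a move. After $i$ moves, the multiset holds the tokens of the $c$-edges from positions $\leq i$ to positions $>i$. The computation is fair because each of these edges has an endpoint.

Conversely, take a fair computation. Each move is matched with at most one earlier and at most one later move. The matching therefore partitions the positions into increasing chains. We give each chain its own data value and take the letters from the transitions. The $c$-edges of this word are exactly the matched pairs, so the transitions form a run. By (M1), every run of $\mathcal B$ on a trace stays within the sets $Z$ of the tokens along the path. By (M2), it yields a non-increasing sequence of ordinals that decreases after every accepting state. Hence $\mathcal B$ accepts no trace. This proves Claim 1.

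**Loops.** The *shape* of a configuration $(h,M)$ is $(p,N)$, where $p$ is the place of $h$ and $N\in\mathbb N^P$ counts the tokens of $M$ in each place. The *support* of $N$ is the set of places with a non-zero entry. If we forget ranks and (M2), the moves form a VASS $\mathcal V$ on shapes, in which each move is an optional decrement followed by an optional increment. A shape is *reachable* if it is reachable in $\mathcal V$ from the shape of the initial configurations.

A *loop* is a finite computation with at least one move, from some $(h,M)$ to some $(h,M+D)$, such that every token in the multiset of any of its configurations is consumed by one of its moves. The multiset $D$ is its *surplus*, and its shape is that of $(h,M)$. Only the relative order of its finitely many ranks matters, so we may take them from $\mathbb Q$, from $\mathbb N$ or from the ordinals.

Three operations turn loops into loops.

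- *Repetition* executes the sequence of moves several times in a row.
- *Rotation* starts at an intermediate configuration, executes the remaining moves and then the skipped ones.
- *Padding* adds further copies of tokens of $M$ to all configurations. It can change the shape $(p,N)$ to any $(p,N')$ such that $N'\geq N$ has the same support as $N$.

**Claim 2** *$\mathcal A$ accepts some word if and only if there is a loop with a reachable shape.*

Take such a loop with ranks in $\mathbb N$, and a run of $\mathcal V$ that leads to its shape. We assign ranks to this run backwards, starting from the first configuration of the loop. At each step we take as outputs the head and, if the move produces a token, any token in the appropriate place. We then choose all input ranks larger than all output ranks, so that (M2) holds. This gives a computation from an initial configuration to the start of the loop. We continue it by repeating the loop forever. Every token of the prefix is consumed in the prefix or is present at the start of the loop. Every token of the loop is consumed in every repetition. So the computation is fair, and Claim 1 applies.

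For the converse, take a fair computation from an initial configuration with ranks below an ordinal $\Omega$. For tokens, let $\tau\leq\tau'$ if they have the same place and the ranks of $\tau$ are pointwise at most those of $\tau'$. A finite product of well-orders is a well-quasi-order (wqo), so this is a wqo. Consider the following three quasi-orders between configurations $(h,M)$ and $(h',M')$.

(I) $h\leq h'$.

(II) There is an injection from the copies in $M$ to the copies in $M'$ that maps each one to a copy above it.

(III) Every token of $M'$ is above some token of $M$.

The first is a wqo, and so is the second by Higman's lemma. Orders like (III) are not wqos in general [13], but here we can argue as follows. Let $C(M)$ be the set of tokens that are above no token of $M$. A token with place $p$ and ranks $x$ is in $C(M)$ if and only if, for every token of $M$ with place $p$ and ranks $y$, there is an $s$ with $x(s)<y(s)$. By choosing these $s$ in all possible ways, we can write $C(M)$ as a finite union of *boxes*

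$$\{(p,x)\mid x(s)<\beta(s)\text{ for all }s\in W\},\qquad p\in P,\ \beta\in[0,\Omega]^W.$$

Inclusion is a wqo on boxes. By Higman's lemma it is also a wqo on finite unions of boxes. Since $C(M)\subseteq C(M')$ implies (III), the third order is a wqo as well.

Choose times $n_1<n_2<\cdots$ such that all copies in the multiset at time $n_j$ have been consumed by time $n_{j+1}$. A finite intersection of wqos is a wqo. Hence there are $j<j'$ such that the configurations $(h,M)$ at time $n_j$ and $(h',M')$ at time $n_{j'}$ satisfy (I)–(III).

Consider the segment between these times. The head $h'$ and all copies in $M'$ are outputs of moves of the segment, and they are not inputs of any of its moves. We may therefore lower their ranks. We lower $h'$ to $h$, each copy in the image of the injection to its preimage, and each remaining copy in $M'$ to a token of $M$ below it. The segment now leads from $(h,M)$ to $(h,M+D)$, where $D$ consists of copies of tokens of $M$. Every copy that occurs in the segment is consumed in it or equals a token of $M$, and all tokens of $M$ are consumed in it. So we have a loop with a reachable shape. This proves Claim 2.

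**Bounded and unbounded places.** For $p\in P$ and $S\subseteq P$, let $R_{p,S}$ be the set of all $N$ with support exactly $S$ such that $(p,N)$ is reachable. We compute a finite set $\mathcal U_{p,S}\subseteq(\mathbb N\cup\{\omega\})^P$ such that, for all $N\in\mathbb N^P$,

$$N\leq N'\text{ for some }N'\in R_{p,S}\quad\Longleftrightarrow\quad N\leq u\text{ for some }u\in\mathcal U_{p,S}.$$

To this end, we extend $\mathcal V$ by a final phase that starts in state $p$, decrements each counter in $S$ one or more times, and ends with all counters zero. Each of these decrements is labelled by its counter. All other steps get a dummy label, which we ignore when counting letters. Fact 2 gives an automaton for the subword closure, and the letter counts of its words form the downward closure of $R_{p,S}$. By following the strongly connected components of the automaton, we write its language as a finite union of products of factors $(a+\varepsilon)$ and $\Gamma^*$. Each product gives a vector $u$. Its entry for $a$ is $\omega$ if $a$ occurs in some $\Gamma$, and is the number of factors $(a+\varepsilon)$ otherwise.

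A *type* is a triple $(p,S,u)$ with $u\in\mathcal U_{p,S}$. Let $H(u)$ be the set of places where $u$ is $\omega$, and note that $H(u)\subseteq S$. Let $b\in\mathbb N$ bound the finite entries of all types. A loop *has type* $(p,S,u)$ if its shape is $(p,N)$, where $N$ has support $S$ and $N\leq u$. It is *tame* for this type if each place outside $H(u)$ holds at most $b$ tokens of the multiset in every configuration and no token of the surplus.

**Claim 3**

(3a) *There is a loop with a reachable shape if and only if some loop has a type.*

(3b) *If some loop has a type, then some type has a tame loop.*

A loop with a reachable shape has a type by definition. Conversely, if a loop of shape $(p,N)$ has type $(p,S,u)$, then there is an $N'\geq N$ in $R_{p,S}$, and we can pad the loop to shape $(p,N')$. This shows (3a).

For (3b), choose among the types that have a loop one for which $H=H(u)$ has maximal size. Let $\pi$ be a loop of this type $(p,S,u)$, with shape $(p,N)$. Suppose that some repetition $\pi'$ of $\pi$, with $\ell$ moves, has a configuration with more than $b$ tokens in a place $p^*\notin H$. Since $u$ is $\omega$ on $H$, there is an $N'\geq N$ in $R_{p,S}$ whose entries on $H$ exceed $b+\ell$. We pad $\pi'$ to shape $(p,N')$ and rotate it to the configuration in question.

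Each move consumes at most one token. The resulting loop therefore has a reachable shape with more than $b$ tokens in every place of $H\cup\{p^*\}$. It has some type $(p',S',u')$, and $H(u')\supseteq H\cup\{p^*\}$ by the choice of $b$. This contradicts maximality. Hence all repetitions of $\pi$ respect the bound $b$ outside $H$. In particular the surplus of $\pi$ has no token outside $H$. This proves Claim 3.

**From loops to walks.** Fix a type $(p,S,u)$ and let $H=H(u)$. An *$H$-token* is a token with a place in $H$. We define a request graph with ranks in $\mathbb Q$.

- The vertices are the configurations $(h,K)$ in which $K$ has no $H$-token and at most $b$ tokens in each other place.
- For a move, let $C$ consist of the consumed token if this is an $H$-token, and let $C$ be empty otherwise. Define $C'$ in the same way from the produced token. The move gives an edge from $(h,K)$ to $(h',K')$ if it leads from $(h,K+C)$ to $(h',K'+C')$. The effect of the edge is $C'-C$.
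- This edge requests all places in $H$, all tokens of $K$, and the produced token, if any. If it consumes a token, it grants that token and its place.

A vertex $(h,K)$ is a *root* if its shape is $(p,N)$, where $N$ has support $S\setminus H$ and $N\leq u$. We represent $K$ as a lexicographically sorted list of bounded length. Then the graph and its set of roots are definable without constants.

**Claim 4**

(4a) *If the type has a tame loop, then there is a good walk through a root.*

(4b) *If there is a good walk through a root, then the type has a loop.*

For (4a), delete all $H$-tokens from the multisets of the loop. By tameness we obtain a closed walk from a root, whose total effect is the surplus. Every requested token occurs in the loop and is thus consumed. Every place in $H\subseteq S$ holds a token in the first configuration, and this token is consumed. So the walk is good.

For (4b), take a good walk of length $\ell$ from a root $(h,K)$. Let $M$ consist of $K$ and $\ell$ copies of each $H$-token that is consumed on the walk. The moves of the walk can be executed from $(h,M)$. They lead to $(h,M+D)$, where $D\geq0$ is the total effect. Every token that occurs is consumed: the added tokens by their choice, and the tokens of $K$ and the produced tokens because they are requested. So we have a loop. Since all places in $H$ are granted, its shape has support $S$, and it is below $u$. This proves Claim 4.

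By Claims 2–4, $\mathcal A$ accepts some word if and only if, for some type, the request graph has a good walk through a root. The graph is invariant under $G_\emptyset$, so it suffices to apply Proposition 4 to one root from each orbit.

The VASS has elementary size, and the types are computed in Ackermannian time. The remaining work is elementary in the size of $\mathcal A$, the number of types and $b$. This completes the proof. □

## 5 Satisfiability for Fixpoint Logic

We first consider one data value per position and then reduce the case of several values to it.

### 5.1 The directed $\mu$-calculus is decidable

**Theorem 2** *Satisfiability on data $\omega$-words is ACKERMANN-complete, both for directed sentences and for bounded-reversal sentences.*

**Proof.** The upper bound follows from Proposition 1 and Theorem 1.

For the lower bound we use the encoding of VASS runs from [2]. We may assume that each transition increments or decrements one counter, and that all counters are zero in the source and the target. A bounded-reversal sentence can state that

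- the letters spell a sequence of consecutive transitions from the source state to the target state, followed by padding,
- every increment has a $c$-successor that decrements the same counter, and
- every decrement has a $c$-predecessor that increments the same counter.

The last two conditions match increments bijectively with later decrements. Such a matching exists exactly if the counters stay non-negative and end at zero. So the sentence is satisfiable if and only if the target is reachable. □

Bounded-reversal sentences are closed under Boolean operations, and GDAs are closed under intersection. This gives the following.

**Corollary 1** *Validity, implication and equivalence of bounded-reversal sentences on data $\omega$-words are decidable. It is also decidable whether all words accepted by a given GDA satisfy a given bounded-reversal sentence.*

### 5.2 Several data values per position

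In an *$m$-attributed $\omega$-word*, position $i$ carries a letter $a_i$ and values $d_i^1,\ldots,d_i^m$. We keep $\mathrm X^g$ and $\mathrm Y^g$, and replace the class modalities by $\mathrm X^{k,l}$ and $\mathrm Y^{k,l}$, for $1\leq k,l\leq m$. The modality $\mathrm X^{k,l}$ moves from $i$ to the least $j>i$ with $d_j^l=d_i^k$. The modality $\mathrm Y^{k,l}$ moves to the greatest $j<i$ with this property. The atoms are the letters and the tests whether a given modality has a target. Directed sentences are defined as before. A recursion may change the attribute that it follows infinitely often.

**Theorem 3** *Satisfiability of directed sentences on $m$-attributed $\omega$-words, with $m$ part of the input, is ACKERMANN-complete.*

**Proof.** The lower bound holds for $m=1$, by the proof of Theorem 2.

For the upper bound we use a block encoding as in [15]. We store every value twice, so that a change of attribute never requires a change of direction. Position $i$ becomes a block with the letters

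$$\mathrm{in}_1\ \ldots\ \mathrm{in}_m\ \ a_i\ \ \mathrm{out}_1\ \ldots\ \mathrm{out}_m .$$

The positions $\mathrm{in}_k$ and $\mathrm{out}_k$ carry $d_i^k$. The *center* of the block carries an arbitrary value.

A GDA can recognize the encodings. It checks the pattern of the letters, and it checks that in every class and for every $k$ the letters $\mathrm{in}_k$ and $\mathrm{out}_k$ alternate, starting with $\mathrm{in}_k$. Every encoding passes this test. Conversely, assume by induction that the two values for $k$ agree in all blocks before block $i$. The $\mathrm{out}_k$-position of block $i$ is preceded in its class by more $\mathrm{in}_k$-positions than $\mathrm{out}_k$-positions. The earlier blocks contribute equally many of both. So the $\mathrm{in}_k$-position of block $i$ belongs to this class.

We translate formulas so that they are evaluated at centers. The translation $\mathrm{tr}$ leaves letters, variables, Boolean connectives and binders unchanged, and it replaces each $g$-modality by $2m+1$ copies of it. With a fresh variable $z$, we put

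$$\mathrm{tr}(\mathrm X^{k,l}\psi)=(\mathrm X^g)^k\,\mathrm X^c\,\mu z.\big((\mathrm{in}_l\wedge(\mathrm X^g)^{m+1-l}\,\mathrm{tr}(\psi))\vee(\neg\mathrm{in}_l\wedge\mathrm X^cz)\big),$$

$$\mathrm{tr}(\mathrm Y^{k,l}\psi)=(\mathrm Y^g)^{m+1-k}\,\mathrm Y^c\,\mu z.\big((\mathrm{out}_l\wedge(\mathrm Y^g)^{l}\,\mathrm{tr}(\psi))\vee(\neg\mathrm{out}_l\wedge\mathrm Y^cz)\big).$$

The first formula goes to $\mathrm{out}_k$, follows the class to its next $\mathrm{in}_l$-position, and goes on to the center of that block. The second is symmetric. The test whether a modality $\mathrm M$ has a target becomes $\mathrm{tr}(\mathrm M\top)$, and its negation becomes the dual of that sentence.

By induction, the truth of $\mathrm{tr}(\psi)$ at centers depends only on the values of its free variables at centers, and it agrees with that of $\psi$. For fixpoints this follows by comparing the approximants.

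The translation also preserves directedness. A closed walk whose outermost node is a new binder $\mu z$ does not enter $\mathrm{tr}(\psi)$, because $z$ does not occur there. It is therefore not mixed. The translated tests contain no mixed closed walk either. Every other closed walk projects to a closed walk of the original sentence with the same outermost binder and the same directions.

It remains to intersect the GDA for the translated sentence (Proposition 1) with the GDA for the encodings and to apply Theorem 1. □

## 6 Conclusion

Arbitrary $\omega$-regular path conditions add expressive power to data automata without changing the complexity class of non-emptiness. Some questions remain. The only non-elementary step of our algorithm is the analysis of the reachable shapes, and it would be useful to identify logics with fixpoint alternation for which coverability suffices in this step. Claim 2 shows that every non-empty GDA has a witness with finitely many ranks, but we do not know how many ranks are needed in the worst case. Finally, one could ask whether path conditions can be added to the decidable set automata of [10].
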